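\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\GD}{\Gamma^{\rm D}}
\newcommand{\GN}{\Gamma^{\rm N}}
\newcommand{\X}{{\mathtt X}}
\newcommand{\V}{{\mathtt V}}
\newcommand{\A}{{\mathtt A}}
\newcommand{\Ct}{{\mathtt C}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\title{Optimal regularity for Cummins' equations in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study objects floating freely on a two or three-dimensional fluid, as described by F.~John's linear model and by Cummins' equations. The contact angles are arbitrary in $(0,\pi)$ and may vary along the waterline; let $\bar\alpha$ be the largest one. We prove that the motion of the objects is locally of class $H^{3/2+\pi/\bar\alpha}$ in time for all data of finite energy. The memory kernel is $C^\infty$ for $t>0$, and so is the motion if the data are smooth near the waterline. For smooth data, the only singularity is at $t=0$ and is of order $t^{1+2\pi/\bar\alpha}$. Both exponents are optimal, except possibly for an explicit discrete set of angles. In particular, with vertical walls, the motion that follows a horizontal impulse is $C^4$ but not $C^5$ at $t=0$, and is smooth afterwards.
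\end{abstract}
\maketitle

\section{Introduction}

\subsection{The regularity problem}
In the linear theory of John \cite{John}, the small displacements $\X(t)\in\R^N$ of a system of floating objects are coupled with surface waves. Eliminating the waves leads to the equations of Cummins \cite{Cummins},
\begin{equation}\label{Cummins}
(\mathcal M+\mathcal M_{\rm a})\ddot\X+\int_0^t\mathcal K(t-s)\dot\X(s)\dd s+\mathcal C\X=\mathcal F .
\end{equation}
The kernel $\mathcal K$ and the force $\mathcal F$ are obtained from elliptic problems in the fluid domain, and the solutions of these problems are singular where the free surface meets a wall. Our purpose is to determine how much of this singularity is transmitted to $\X$, and at which times.

\subsection{Related results}
The closest work is that of Lannes and Paulsen \cite{LP}, which builds on the study of fixed objects by Lannes and Ming \cite{LM}. They consider a hydrostatically stable object on a two-dimensional fluid whose boundary is flat near the corners. They prove that \eqref{Cummins} is well-posed, with $\X\in C^2$ for data of finite energy and $\X\in C^{n+2}$ for smoother data if all the contact angles are smaller than $\pi/n$. For right angles, they obtain smoothness up to $t=0$ for compatible data and restricted motions. They also state that $\X$ is in general no better than $C^3$, and in particular when the walls are vertical and horizontal translations are allowed. This last assertion, which they infer from the singularity of a Kirchhoff potential, has to be corrected; see Remark \ref{remcomp}.

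Hilbert space treatments of the initial value problem go back to Beale \cite{Beale}; see \cite{OT} for a heaving half-disk and \cite{MOT} for local energy decay around a fixed obstacle. The rapid oscillations of the surface near a wavemaker set in motion were computed by Roberts \cite{Roberts}. High frequency scattering by a corner is studied in \cite{GMW}, where the exponent $2\pi/\bar\alpha$ appears in the asymptotics of Steklov eigenvalues. We are not aware of an earlier proof that $\mathcal K$ is smooth for $t>0$ in a general geometry.

\subsection{The model}
Let $d\in\{1,2\}$ be the horizontal dimension. The fluid at rest occupies a connected, locally Lipschitz open set $\Omega\subset\R^d_x\times(-H,0)_z$. Its solid boundary $\GN=\partial\Omega\cap\{z<0\}$ consists of the bounded wetted surface $\Gamma^{\rm w}$ of the objects and of a fixed part $\Gamma^{\rm b}$, with disjoint closures. The outward normal is ${\bf n}$.

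\begin{assumption}\label{ass}
Throughout the paper, the following holds.
\begin{enumerate}
\item $\partial\Omega\cap\{z=0\}$ is the closure of an open set $\GD\subset\R^d$. The contact set $\Ct=\partial\GD=\overline{\GN}\cap\{z=0\}$ is a nonempty compact smooth manifold of dimension $d-1$.
\item Near each $y\in\Ct$, $\Omega$ is a wedge between $\{z=0\}$ and a smooth hypersurface, with interior angle $\alpha(y)\in(0,\pi)$.
\item Outside a bounded set, $\Omega$ coincides with $\{x\in\GD,\ b(x)<z<0\}$, where $b$ is continuous and $\sup b<0$.
\end{enumerate}
\end{assumption}
This covers closed basins, open seas, beaches, and all the configurations of \cite{LP}. We set
\[
\bar\alpha=\max_{\Ct}\alpha,\qquad \gamma=\frac{\pi}{\bar\alpha}>1,\qquad \nu(y)=\frac{\pi}{2\alpha(y)},\qquad \nu_0=\min_{\Ct}\nu=\frac\gamma2 .
\]

Let $\dot H^1(\Omega)$ be the space of functions with gradient in $L^2(\Omega)$, and $\dot H^{1/2}$ the space of their traces on $\GD$. For $\psi\in\dot H^{1/2}$, let $\psi^\h$ be the extension of least Dirichlet integral, and $G_0\psi=\partial_z\psi^\h|_{\GD}$ in the weak sense. Let $\kappa_j$, $1\le j\le N$, be the normal velocity on $\Gamma^{\rm w}$ of the $j$-th rigid motion, extended by zero to $\Gamma^{\rm b}$. There are three such motions per object if $d=1$, and six if $d=2$. The Kirchhoff potential $K_j\in H^1(\Omega)$ is harmonic, vanishes on $\GD$, and satisfies $\partial_{\bf n}K_j=\kappa_j$ on $\GN$. We write ${\bf f}=(\partial_zK_j|_{\GD})_j$ and $\mathcal M_{\rm a}=(\int_\Omega\nabla K_i\cdot\nabla K_j)_{ij}$. With gravity and density equal to one, John's model in the form given in \cite[\S2]{LP} is
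\begin{equation}\label{John}
\partial_t\zeta=G_0\psi+\V\cdot{\bf f},\qquad \partial_t\psi=-\zeta,\qquad \dot\X=\V,\qquad
(\mathcal M+\mathcal M_{\rm a})\dot\V=-\int_{\GD}\zeta\,{\bf f}-\mathcal C\X .
\end{equation}
Here $\zeta$ is the surface elevation and $\psi$ the trace of the potential. The mass matrix $\mathcal M$ is symmetric positive definite. The hydrostatic matrix $\mathcal C$ is symmetric, and we make no assumption on its sign.

\subsection{Description of the results and organization of the paper}
Let $\dot H^\infty$ be the set of smooth $\psi$ on $\overline{\GD}$ with $\nabla\psi\in H^\infty(\GD)$. For $s>1/2$, we put $\dot H^s=H^s(\GD)+\dot H^\infty$.

\begin{thm}\label{thmA}
Let $0\le\sigma<\gamma$, $(\zeta^{\rm in},\psi^{\rm in})\in H^{\sigma/2}\times\dot H^{(\sigma+1)/2}$ and $\X^{\rm in},\V^{\rm in}\in\R^N$. Then \eqref{John} has a unique solution with these initial data such that $(\zeta,\psi-\psi^{\rm in})\in C(\R_+;H^{\sigma/2}\times H^{(\sigma+1)/2})$ and $\X\in C^2(\R_+)$. The motion $\X$ is the unique $C^2$ solution of \eqref{Cummins} with data $(\X^{\rm in},\V^{\rm in})$, where $\mathcal K$ and $\mathcal F$ are given by \eqref{KF} below, and
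\[
\X\in H^{\sigma+\gamma+3/2}(0,T)\qquad\text{for all }T>0 .
\]
\end{thm}

For $\sigma>-1$, let $\I^\sigma$ be the set of $a\in C^\infty((0,\infty))$ such that
\[
|a^{(n)}(t)|\le C_{n,T}\,t^{\sigma-n}\qquad\text{for all }0<t\le T\text{ and all }n\in\N\text{ with }n>\sigma .
\]
The scale $\I^\sigma$ is decreasing. For $\sigma>0$, it is contained in $H^s(0,T)$ if $s<\sigma+1/2$, and in $C^s([0,T])$ if $s<\sigma$ or $s=\sigma\notin\N$. In the next statement, $R$ is the radial vector field $r\partial_r$ around $\Ct$, cut off to an arbitrarily small neighborhood of $\Ct$; see \S\ref{sectcoord}.

\begin{thm}\label{thmB}
{\bf i.} One has $\mathcal K\in\I^{2\gamma-2}$.\\
{\bf ii.} Let $(\zeta^{\rm in},\psi^{\rm in})\in L^2\times\dot H^{1/2}$. Assume that $\psi^{\rm in}$ has an extension $\phi\in\dot H^1(\Omega)$ such that $R^j\phi\in H^1(\Omega)$ and $R^j\zeta^{\rm in}\in L^2$ for all $j\ge1$. Then $\X\in\I^2$, and in particular $\X\in C^\infty((0,\infty))$.\\
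{\bf iii.} If $(\zeta^{\rm in},\psi^{\rm in})\in H^\infty\times\dot H^\infty$, then $\X\in\I^{2\gamma+1}$.
\end{thm}
No compatibility condition is required. The second point applies to all data of finite energy that are smooth up to $\Ct$ in some neighborhood of $\Ct$.

\begin{thm}\label{thmC}
Consider one of the following situations.
\begin{itemize}
\item[(a)] One has ${\bf n}\cdot{\bf e}_z\le0$ and ${\bf n}\cdot{\bf e}_z\not\equiv0$ on $\Gamma^{\rm b}$, as for a bottom that is a graph. There is a possibly constant sequence $y_k\in\Ct\cap\overline{\Gamma^{\rm w}}$ with $\alpha(y_k)\to\bar\alpha$ and $\nu(y_k)\notin\N$. We let $\V^0$ be the vertical translation of all the objects.
\item[(b)] One has $\bar\alpha=\pi/2$, and $\alpha=\pi/2$ near some $y_0\in\Ct\cap\overline{\Gamma^{\rm w}}$. We let $\V^0$ be the horizontal translation in the direction ${\bf n}(y_0)$.
\end{itemize}
Then the following holds for every $T>0$.\\
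{\bf i.} For each $\sigma\in[0,\gamma)$, the exponent $\sigma+\gamma+3/2$ in Theorem \ref{thmA} cannot be increased.\\
{\bf ii.} Let $\zeta^{\rm in}=\psi^{\rm in}=0$, $\X^{\rm in}=0$ and $\V^{\rm in}=\V^0$. If $2\gamma$ is not an odd integer, then $\X\notin C^s([0,T])$ for all $s>2\gamma+1$. In case {\rm (b)}, $\X\notin C^5([0,T])$.
\end{thm}

\begin{remark}\label{remcomp}
{\bf i.} For an integer $1\le\sigma=n<\gamma$, Theorem \ref{thmA} gives at least $\X\in C^{2n+1}$, where \cite{LP} gives $C^{n+2}$.\\
{\bf ii.} For smooth data, $\X\in C^4([0,\infty))$ whenever $\bar\alpha<2\pi/3$. This includes vertical walls with horizontal translations. The limitation to $C^3$ can only occur if $\bar\alpha\ge2\pi/3$, and only at $t=0$.\\
{\bf iii.} If $d=2$, the sequence in {\rm (a)} exists for any value of $\bar\alpha$ that is attained on a component of $\Ct\cap\overline{\Gamma^{\rm w}}$ along which $\alpha$ is not constant. We make no claim of optimality in the cases not covered by Theorem \ref{thmC}.
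\end{remark}

Section \ref{sectell} describes ${\bf f}$ near $\Ct$, and Section \ref{sectwp} deals with the energy space. The main step is the resolvent estimate of Section \ref{sectres}. It uses the scaling field $t\partial_t+2R$, which is familiar from the long time theory of water waves \cite{Wu}. This field does not commute with the equations here. However, short gravity waves travel slowly, so that those created at $\Ct$ stay close to it. We deduce that the scaling field costs strictly less than one time derivative, which is enough for our purpose. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sectreg}, and Theorem \ref{thmC} in Section \ref{sectopt}.

\subsection{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $|\cdot|_2$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\GD)$. Spaces whose domain is not indicated are taken over $\GD$. We put $\Omega_\ve=\Omega\cap\{z>-\ve\}$, $E=H^1(\Omega)$ and $E_0=\{u\in E:u|_{\GD}=0\}$, and we regard $L^2(\GD)$ as a subspace of $E'$. Assumption \ref{ass} gives the Poincar\'e inequality $\|u\|\lesssim\|\nabla u\|+|u|_2$. Finally, $a*b(t)=\int_0^ta(t-s)b(s)\dd s$.

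\section{Elliptic theory near the contact set}\label{sectell}

In this section we introduce the vector fields used throughout the paper, identify the domains of the powers of $G_0$, and isolate the leading singularity of ${\bf f}$.

\subsection{Coordinates and tangent vector fields}\label{sectcoord}
For $x$ close to $\Ct$, let $y\in\Ct$ be the nearest point and $x^\perp$ the signed distance to $\Ct$, positive on $\GD$. The wall has an equation $x^\perp=q(y,z)$, with $q=-z\cot\alpha(y)+O(z^2)$. We define $\varrho$, $r$ and $\theta$ by
\[
\varrho=x^\perp-q(y,z),\qquad r\cos\theta=\varrho-z\cot\alpha(y),\qquad r\sin\theta=-z .
\]
Near $\Ct$, we then have $\Omega=\{\varrho>0,\ z<0\}=\{0<\theta<\alpha(y)\}$. We fix $h>0$ so small that $\GN\cap\{z>-2h\}$ lies in this neighborhood. We extend $\varrho$ to a smooth positive function on $\Omega_{2h}$, constant away from $\Ct$.

Let $\mathcal V$ be the set of smooth vector fields on $\overline\Omega$ that are bounded with all their derivatives, vanish for $z\le-h$, and are tangent to $\GD$ and $\GN$. It contains
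\[
R=\chi(r)\,r\partial_r=\chi(r)(\varrho\partial_\varrho+z\partial_z)\qquad\text{and}\qquad Y=\chi(r)\,\partial_y .
\]
Here $\chi$ is a cut-off equal to $1$ near $\Ct$ and supported in $\{z>-h/2\}$, and $\partial_y$ is the derivative in arc length at fixed $(\varrho,z)$. If $d=1$, we set $Y=0$. At a point of $\Ct$, the Jacobian matrix $DR$ is the orthogonal projection onto the plane normal to $\Ct$.

The flow $\Phi_s$ of $Z\in\mathcal V$ defines strongly continuous groups on $E$ and $E'$ by $U_su=u\circ\Phi_s$ and $U_s\ell=\ell\circ U_{-s}$. Both generators are denoted by $Z$, so that $(Z\ell)(u)=-\ell(Zu)$. We write $Z^{(k)}$ for any product of $k$ elements of $\mathcal V$. An element of $E$ or $E'$ is \emph{conormal} if it is in the domain of all such products.

Let $\mathfrak B$ be the set of bilinear forms
\[
B(u,v)=\int_\Omega A\nabla u\cdot\nabla v+p^2\int_{\GD}a\,uv,
\]
where $p\in\mathbb C$ is a parameter and $A$, $a$ are independent of $p$ and bounded with all their derivatives. We view them as operators from $E$ to $E'$. The form with $A={\rm Id}$ and $a=1$ is denoted by $P$. By a change of variables, $B_s=U_sBU_{-s}$ is smooth in $s$ in operator norm, and $ZB:=\partial_sB_s|_{s=0}$ belongs to $\mathfrak B$. In particular,
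\begin{equation}\label{ZP}
(ZP)(u,v)=\int_\Omega(\operatorname{div}Z-DZ-DZ^{\rm T})\nabla u\cdot\nabla v+p^2\int_{\GD}(\operatorname{div}_{\GD}Z)\,uv .
\end{equation}

\begin{lemma}\label{lemcon}
Let $B\in\mathfrak B$ and $Z\in\mathcal V$. If $u$ is in the domain of $Z$, so is $Bu$, and $Z(Bu)=(ZB)u+BZu$. If $B$ is invertible and $Bu$ is conormal, then $u$ is conormal. The same holds with $E_0$ in place of $E$.
\end{lemma}
\begin{proof}
The first assertion follows from $U_sBu=B_sU_su$. If $B$ is invertible, then $U_su=B_s^{-1}U_sBu$, so that $u$ is in the domain of $Z$ whenever $Bu$ is. One concludes by induction, since $BZ^{(k)}u-Z^{(k)}Bu$ is a sum of terms $B'Z^{(j)}u$ with $B'\in\mathfrak B$ and $j<k$.
\end{proof}

\subsection{The Dirichlet-Neumann operator}
We use the classical regularity theorem for domains with corners or smooth edges \cite{Dauge}; see also \cite[\S3]{dP}.

\begin{thm}\label{thmedge}
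Let $s>1/2$ with $2s\notin\N$. Let $u\in E$ be a variational solution in $\Omega_{2h}$ of $\Delta u=F\in H^{s-1}(\Omega_{2h})$, with Neumann data of class $H^{s-1/2}$ on $\GN\cap\{z>-2h\}$. Assume either that $s<\nu_0$ and $u|_{\GD}\in H^{s+1/2}$, or that $s<2\nu_0$ and $\partial_zu|_{\GD}\in H^{s-1/2}$. Then $u\in H^{s+1}(\Omega_h)$, with a norm controlled by $\|u\|_E$ and the norms of the data.
\end{thm}

The form $\|\nabla\psi^\h\|^2$ is closed on $H^{1/2}\subset L^2$. It defines a self-adjoint realization $G_0\ge0$, and we put $\Lambda=G_0^{1/2}$.

\begin{prop}\label{propdom}
For $0\le s<\nu_0+1/2$, one has $D(\Lambda^{2s})=H^s$, with equivalent norms.
\end{prop}
\begin{proof}
This holds for $s=0$ and $s=1/2$. If it holds for some $s$, it holds on $[0,s]$ by interpolation. Let now $1<s<\nu_0+1/2$ with $2s\notin\N$, and $\psi\in H^{1/2}$. By Theorem \ref{thmedge} and the trace theorem, $\psi\in H^s$ if and only if $G_0\psi\in H^{s-1}$. The result for $s-1$ therefore implies the result for $s$, and a finite induction concludes the proof.
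\end{proof}

\subsection{The singularity of the Kirchhoff potentials}\label{sectMellin}
Let $\mathfrak F$ be the space of all $f=\partial_zu|_{\GD}$, where $u\in\dot H^1(\Omega)$ is real and harmonic, $u|_{\GD}\in\dot H^\infty$, and $\partial_{\bf n}u\in L^2(\GN)$ has bounded support and is smooth up to $\Ct$ in $\{z>-2h\}$. This space contains $G_0\dot H^\infty$ and the components of ${\bf f}$. By regularity at a flat boundary, its elements are $H^\infty$ outside any neighborhood of $\Ct$.

A function defined near $\Ct$, in $\Omega$ or on one of its faces, belongs to $\mathcal A^s$ if it is $O(r^{s'})$ for every $s'<s$, together with all its derivatives with respect to $r\partial_r$, $\partial_\theta$ and $\partial_y$. It belongs to $\mathcal E^s$ if it is the sum of an element of $\mathcal A^s$ and of a function that is smooth in $(r,\theta,y)$ up to $r=0$. On $\GD$, a dyadic decomposition in $r$ shows that $\mathcal E^s\subset H^{s'}$ near $\Ct$ if $0\le s'<s+1/2$.

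\begin{prop}\label{propF}
If $f\in\mathfrak F$, then $f\in\mathcal E^{\nu_0-1}$ and $(r\partial_r+1-\nu(y))f\in\mathcal E^{\nu_0}$. In particular, $Z^{(k)}f\in L^2$ for all $k$, and $f\in D(\Lambda^s)$ for $0\le s<\gamma-1$.
\end{prop}
\begin{proof}
We use Kondrat'ev's method \cite{Kon} with $y$ as a parameter, as in \cite{CD}. Let $u_\flat$ be a smooth extension of $u|_{\GD}$, and let $w$ be the product of $u-u_\flat$ with a cut-off in $r$ supported close to $\Ct$. Then $w\in E_0$ solves a mixed problem with smooth data. In polar coordinates it reads
\begin{equation}\label{model}
((r\partial_r)^2+\partial_\theta^2)w=rD_2w+r^2g_2,\qquad w|_{\theta=0}=0,\qquad \partial_\theta w|_{\theta=\alpha(y)}=rD_1w+rg_1 .
\end{equation}
Here $D_j$ has order $j$ in $r\partial_r,\partial_\theta,\partial_y$. Its coefficients, as well as $g_j$, are smooth in $(r,\theta,y)$.

\smallskip\noindent
{\bf Step 1.} \emph{One has $w\in\mathcal A^0$.} By Lemma \ref{lemcon}, every $v=R^jY^kw$ is in $E_0$. Hence $\partial_\theta v\in L^2(r^{-1}{\rm d}r\,{\rm d}\theta\,{\rm d}y)$, and the same holds for $v$ by the Poincar\'e inequality in $\theta$. Solving the equation for $\partial_\theta^2w$ gives the same property for the higher derivatives in $\theta$. The claim follows from the Sobolev embedding in the variables $(\log r,\theta,y)$.

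\smallskip\noindent
{\bf Step 2.} \emph{Mellin transform.} Let $\widehat w(\lambda)=\int_0^\infty r^{-\lambda-1}w\dd r$. One has $w\in r\mathcal E^{s-1}$ if and only if $\widehat w$ extends to $\{\operatorname{Re}\lambda<s\}$ with at most simple poles at the positive integers, and decays rapidly in vertical strips with all its derivatives in $(\theta,y)$. The class $\mathcal A^s$ corresponds to the absence of poles.

The left-hand side of \eqref{model} becomes a two-point boundary problem for $\lambda^2+\partial_\theta^2$. By variation of constants, its solution operator is the quotient by $\cos(\lambda\alpha(y))$ of an operator that is entire in $\lambda$ and smooth in $y$. It is polynomially bounded in vertical strips for $|\operatorname{Im}\lambda|\ge1$, and so are its derivatives in $y$. Its poles are the points $\lambda=(2k+1)\nu(y)$, $k\in\mathbb Z$. They are simple, with residues proportional to $\sin\lambda\theta$.

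If $w\in r\mathcal E^{s-1}$ with $s\ge0$, the right-hand sides of \eqref{model} are in $r\mathcal E^s$, and therefore $w\in r\mathcal E^{\min(s+1,\nu_0)-1}$. Starting from $s=0$, we obtain $w\in r\mathcal E^{\nu_0-1}$, with right-hand sides in $r\mathcal E^{\nu_0}$. Now $(\lambda-\nu(y))/\cos(\lambda\alpha(y))$ is holomorphic for $-\nu_0<\operatorname{Re}\lambda<3\nu_0$ and smooth in $y$. Since $3\nu_0>\nu_0+1$, it follows that $(r\partial_r-\nu(y))w\in r\mathcal E^{\nu_0}$. To conclude, note that $f+r^{-1}\partial_\theta w|_{\theta=0}$ is smooth near $\Ct$, and use Proposition \ref{propdom}.
\end{proof}

\section{Well-posedness in the energy space}\label{sectwp}

Since ${\bf f}\in L^2$, the well-posedness result of \cite{LP} extends to our setting by a short perturbation argument.

We first extend $\Lambda$ to $\dot H^{1/2}$. For $\psi$ in this space, the Riesz theorem gives a unique $\Lambda\psi$ in the closure of the range of $\Lambda$ such that
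\[
(\Lambda\psi,\Lambda v)=\int_\Omega\nabla\psi^\h\cdot\nabla v^\h\qquad\text{for all real }v\in H^{1/2}.
\]
The first equation of \eqref{John} is understood in $(H^{1/2})'$. With $W=\zeta+i\Lambda\psi$, the first two equations become $\partial_tW=-i\Lambda W+\V\cdot{\bf f}$. The system for $(W,\X,\V)$ is thus a bounded real-linear perturbation of a skew-adjoint evolution on $L^2\times\R^{2N}$. It has a unique continuous weak solution, for which $\V\in C^1$ and
\begin{equation}\label{Duhamel}
W(t)=e^{-it\Lambda}W^{\rm in}+\int_0^te^{-i(t-s)\Lambda}\,\V(s)\cdot{\bf f}\dd s .
\end{equation}
Conversely, this solution satisfies $\int_0^t\zeta\in D(\Lambda)$ and $\Lambda\int_0^t\zeta=\operatorname{Im}(W^{\rm in}-W(t))$, where $\zeta=\operatorname{Re}W$. Setting $\psi=\psi^{\rm in}-\int_0^t\zeta$ therefore gives a solution of \eqref{John}.

Inserting \eqref{Duhamel} into the last equation of \eqref{John}, we obtain \eqref{Cummins} with
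\begin{equation}\label{KF}
\mathcal K_{jk}(t)=(\cos(t\Lambda){\rm f}_k,{\rm f}_j),\qquad
\mathcal F_j(t)=-\big(\cos(t\Lambda)\zeta^{\rm in}+\sin(t\Lambda)\Lambda\psi^{\rm in},{\rm f}_j\big),
\end{equation}
where the ${\rm f}_j$ are the components of ${\bf f}$. In terms of $\A=\ddot\X$, equation \eqref{Cummins} is the Volterra equation
\begin{equation}\label{Volterra}
\A+L*\A=(\mathcal M+\mathcal M_{\rm a})^{-1}(\mathcal F-\mathcal C\X^{\rm in})-L\V^{\rm in},
\quad L(t)=(\mathcal M+\mathcal M_{\rm a})^{-1}\Big(\int_0^t\mathcal K+t\,\mathcal C\Big),
\end{equation}
whose solution is unique.

Let now the data be as in Theorem \ref{thmA}. Since $\sigma<\gamma$, Proposition \ref{propF} gives $\mathfrak F\subset D(\Lambda^{(\sigma-1)_+})$. For $\psi\in\dot H^\infty$, Green's formula gives $\Lambda(\Lambda\psi)=G_0\psi\in\mathfrak F$, so that $\Lambda\psi\in D(\Lambda^\sigma)$. Together with Proposition \ref{propdom}, this shows that $W^{\rm in}\in D(\Lambda^\sigma)$. As $\V\in C^1$, an integration by parts in \eqref{Duhamel} gains one power of $\Lambda$, whence $W\in C(\R_+;D(\Lambda^\sigma))$. This proves Theorem \ref{thmA}, except for the Sobolev regularity of $\X$.

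\section{High frequency estimates for the resolvent}\label{sectres}

We show here that the resolvent, tested against conormal data, behaves like a symbol up to the line $\operatorname{Re}p=1$. For $\omega\ge1$, we endow $E$ with the norm $\|u\|_\omega^2=\|\nabla u\|^2+\omega^2|u|_2^2$ and $E'$ with the dual norm $\|\cdot\|_{\omega,*}$. Note that $\|g\|_{\omega,*}\le\omega^{-1}|g|_2$ for $g\in L^2$, and that $P^{-1}g=((G_0+p^2)^{-1}g)^\h$.

\begin{prop}\label{propres}
Let $\omega\ge1$, and let $\ell,\ell'\in E'$ satisfy
\[
\|Z^{(k)}R^j\ell\|_{\omega,*}\lesssim\omega^k,\qquad \|R^j\ell'\|_{\omega,*}\lesssim1
\]
for all $j$ and all products $Z^{(k)}$. Then, for all $n\in\N$,
\[
\big|\partial_p^n\,\ell'(P^{-1}\ell)\big|\le C_n\,\omega^{-n}\qquad\text{if }\operatorname{Re}p\ge1\text{ and }|p|=\omega .
\]
The constant $C_n$ depends only on $\Omega$, $n$ and finitely many of the constants in the assumption.
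\end{prop}

In the rest of this section, $\operatorname{Re}p\ge1$ and $\omega\le|p|\le2\omega$, and we put $\tau=2\omega/\operatorname{Re}p\in[1,2\omega]$. Since $\operatorname{Re}(\bar p\,P(u,\bar u))\ge\operatorname{Re}p\,\|u\|_\omega^2$, the operator $P$ is invertible and
\begin{equation}\label{LaxM}
\|u\|_\omega\le\tau\|Pu\|_{\omega,*}.
\end{equation}
After a Laplace transform in time, the scaling field corresponds to $S=p\partial_p-2R$. It acts on holomorphic families of conormal elements of $E$ and $E'$, maps $\mathfrak B$ into itself, and obeys the Leibniz rule.

\subsection{The commutator with the scaling field}
Let $\chi_0(z)$ be a smooth function equal to $1$ for $z\ge-h/2$ and to $0$ for $z\le-h$. The fields $T_j=\varrho\chi_0\partial_{x_j}$, $1\le j\le d$, and $T_{d+1}=Y$ belong to $\mathcal V$.

\begin{lemma}\label{lemgain}
There is $\delta\in(0,1/2)$ such that, for all conormal $u\in E$,
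\[
\|(SP)u\|_{\omega,*}\lesssim\tau^{-\delta}M,\qquad\text{where}\quad M=\|u\|_\omega+\omega^{-1}\sum_{j=1}^{d+1}\|T_ju\|_\omega+\tau\|Pu\|_{\omega,*}.
\]
\end{lemma}
\begin{proof}
On $\Ct$, one has $\operatorname{div}R-DR-DR^{\rm T}=2Y\otimes Y$ and $\operatorname{div}_{\GD}R=1$. It therefore follows from \eqref{ZP} that
\begin{equation}\label{SP}
\|(SP)u\|_{\omega,*}\lesssim\|Yu\|+\|(\varrho+|z|)\chi_0\nabla u\|+\omega|\varrho u|_2 .
\end{equation}
Fix $\eta\in(0,1/2)$ such that $1-\eta<\nu_0$, and set $\ve=\frac h2\,\omega^{-1-\eta/2}$. Write $u=u^\h+u_0$, where $u^\h$ is the harmonic extension of $u|_{\GD}$ and $u_0\in E_0$. Since $\|\nabla u_0\|^2=P(u,\bar u_0)$, we have
\begin{equation}\label{u0}
\|\nabla u_0\|\le M/\tau .
\end{equation}

\noindent
{\bf Step 1.} \emph{Estimate below the layer $\Omega_\ve$.} Let $F\in L^2(\Omega)$ be supported in $\Omega_\ve$. By Hardy's inequality, $\|F\|_{H^{-\eta}(\Omega_{2h})}\lesssim\ve^\eta\|F\|$. Let $\varphi\in E_0$ solve $\Delta\varphi=F$, with $\partial_{\bf n}\varphi=0$ on $\GN$. Theorem \ref{thmedge} with $s=1-\eta$ gives $|\partial_z\varphi|_2\lesssim\ve^\eta\|F\|$. By Green's formula, $\int_\Omega Fu^\h=\int_{\GD}u\,\partial_z\varphi$, and hence $\|u^\h\|_{L^2(\Omega_\ve)}\lesssim\ve^\eta|u|_2$. Testing the equation for $u^\h$ against $\min(1,|z|/\ve)^2\,\overline{u^\h}\in E_0$, we get
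\[
\|\nabla u^\h\|_{L^2(\Omega\setminus\Omega_\ve)}\le2\ve^{-1}\|u^\h\|_{L^2(\Omega_\ve)}\lesssim\ve^{\eta-1}\omega^{-1}M\lesssim\omega^{-\eta/2}M .
\]

\noindent
{\bf Step 2.} \emph{Horizontal derivatives in the layer.} We integrate from $\GD$ along a vector field that is tangent to $\GN$ and transverse to $\GD$. This gives
\[
\|T_ju\|_{L^2(\Omega_\ve)}\lesssim\ve^{1/2}|T_ju|_2+\ve\|\nabla T_ju\|\lesssim(\ve^{1/2}+\ve\omega)M\lesssim\omega^{-\eta/2}M .
\]
Combining this with Step 1, \eqref{u0} and $\tau\le2\omega$, we obtain
\begin{equation}\label{hor}
\sum_j\|T_jv\|+\big\||z|^{1/2}\nabla v\big\|\lesssim\tau^{-\eta/2}M\qquad\text{for }v=u\text{ and }v=u^\h .
\end{equation}

\noindent
{\bf Step 3.} \emph{The vertical derivative.} The flow of $Z=\varrho^2\chi_0^2\,z\partial_z\in\mathcal V$ fixes every point of $\GD$. Since $u^\h$ minimizes the Dirichlet integral among functions with the same trace,
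\[
\int_\Omega(\operatorname{div}Z-DZ-DZ^{\rm T})\nabla u^\h\cdot\nabla\overline{u^\h}=0 .
\]
The matrix in this integral is $\varrho^2\chi_0^2({\rm Id}-2{\bf e}_z\otimes{\bf e}_z)+O(|z|)$. Thus $\|\varrho\chi_0\partial_zu^\h\|$ is controlled by the left-hand side of \eqref{hor}. Using \eqref{u0} again, we find $\|\varrho\chi_0\nabla u\|\lesssim\tau^{-\eta/2}M$.

\smallskip\noindent
{\bf Step 4.} \emph{The boundary term.} Testing $Pu$ against $\varrho^2\chi_0^2\bar u$ yields
\[
\omega^2|\varrho u|_2^2\lesssim\big(\|Pu\|_{\omega,*}+\|\varrho\chi_0\nabla u\|\big)\|u\|_\omega\lesssim\tau^{-\eta/2}M^2 .
\]
In view of \eqref{SP}, the lemma holds with $\delta=\eta/4$.
\end{proof}

\subsection{Proof of Proposition \ref{propres}}
For a family $v=v(p)$ of conormal elements of $E$ or $E'$, we write $v\in\mathcal O(m)$ if the norm of every $Z^{(k)}v$ is $O(\tau^m\omega^k)$. Elements of $\mathfrak B$ map $\mathcal O(m)$ into $\mathcal O(m)$.

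\smallskip\noindent
{\bf Step 1.} We claim that
\begin{equation}\label{rule}
Pv\in\mathcal O(m-1)\quad\Longrightarrow\quad v\in\mathcal O(m)\quad\text{and}\quad(SP)v\in\mathcal O(m-\delta).
\end{equation}
Suppose that the bound on $Z^{(j)}v$ is known for $j<k$. For any $B\in\mathfrak B$, Lemma \ref{lemcon} and $\tau\le2\omega$ give
\begin{equation}\label{comm}
\|BZ^{(k)}v-Z^{(k)}Bv\|_{\omega,*}\lesssim\tau^m\omega^{k-1}\lesssim\tau^{m-1}\omega^k .
\end{equation}
With $B=P$, we find $\|PZ^{(k)}v\|_{\omega,*}\lesssim\tau^{m-1}\omega^k$, and \eqref{LaxM} gives the bound on $Z^{(k)}v$. Hence $v\in\mathcal O(m)$. Lemma \ref{lemgain} now applies to $Z^{(k)}v$ with $M\lesssim\tau^m\omega^k$. Using \eqref{comm} with $B=SP$, we obtain \eqref{rule}.

\smallskip\noindent
{\bf Step 2.} Let $u=P^{-1}\ell$. By Lemma \ref{lemcon}, $u$ and its derivatives in $p$ are conormal. We show by induction that $PS^nu\in\mathcal O(n(1-\delta))$, using
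\[
PS^nu=S^n\ell-n(SP)S^{n-1}u-\sum_{j=2}^n\binom nj(S^jP)S^{n-j}u .
\]
The first term is in $\mathcal O(0)$ by assumption. By \eqref{rule} and the induction hypothesis, the second is in $\mathcal O(1+(n-1)(1-\delta)-\delta)=\mathcal O(n(1-\delta))$. The other terms are in $\mathcal O(1+(n-2)(1-\delta))$, which suffices because $\delta<1/2$. This completes the induction, and $\|S^nu\|_\omega\lesssim\tau^{1+n(1-\delta)}$.

Put $\Xi(p)=\ell'(u)$. Since $(p\partial_p)^n\Xi=\sum_j\binom nj(S^j\ell')(S^{n-j}u)$, we deduce that
\begin{equation}\label{rough}
|\Xi^{(n)}(p)|\lesssim\omega^{-n}\tau^{1+n(1-\delta)} .
\end{equation}

\noindent
{\bf Step 3.} We remove the powers of $\tau$ by integrating in $\operatorname{Re}p$, in the spirit of \cite{JMP}. Let $|p|=\omega$ and choose an integer $n'$ with $n'\delta>n+1$. We expand $\Xi^{(n)}(p)$ by Taylor's formula at the point $p+\omega$, where $\tau\le2$. At the point $p+s$, $0<s\le\omega$, one has $\tau\le2\omega/s$. Therefore \eqref{rough} gives
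\[
|\Xi^{(n)}(p)|\lesssim\omega^{-n}+\omega^{-n'}\int_0^\omega\Big(\frac\omega s\Big)^{1+n'(1-\delta)}s^{n'-n-1}\dd s\lesssim\omega^{-n},
\]
which proves the proposition. \qed

\section{Regularity of the kernel and of the motion}\label{sectreg}

We now combine Propositions \ref{propF} and \ref{propres}. Recall that $\mathfrak m\in C^\infty(\R)$ is a symbol of order $a$ if $|\mathfrak m^{(n)}(\xi)|\lesssim\langle\xi\rangle^{a-n}$ for all $n$. If $\sigma\ge0$, the inverse Fourier transform of a symbol of order $-1-\sigma$, restricted to $t>0$, belongs to $\I^\sigma$. We denote by $\mu_f$ the spectral measure of $\Lambda$ associated with $f\in L^2$.

\subsection{The memory kernel}
\begin{prop}\label{propker}
Let $f,f'\in\mathfrak F$ and $k(t)=(\cos(t\Lambda)f,f')$. For every even $\chi\in C_c^\infty(\R)$, the Fourier transform of $\chi k$ is a symbol of order $1-2\gamma$. In particular, $k\in\I^{2\gamma-2}$ and
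\begin{equation}\label{window}
\mu_f([\omega,\omega+1])\lesssim\langle\omega\rangle^{1-2\gamma}\qquad(\omega\ge0).
\end{equation}
\end{prop}
\begin{proof}
Put $\beta=\nu_0-1/2>0$, so that $1-2\gamma=-1-4\beta$.

\smallskip\noindent
{\bf Step 1.} \emph{Decomposition into scales.} Write $f=f_\sharp+f_\flat$, where $f_\sharp$ is supported near $\Ct$ and $f_\flat\in H^\infty$ vanishes near $\Ct$. By Proposition \ref{propF}, $g=(r\partial_r+1-\nu(y))f_\sharp$ belongs to $\mathcal E^{\nu_0}$, and hence to $H^{\nu_0}$. We extend it by zero for large $r$. Solving for $f_\sharp$ gives
\[
f_\sharp=\int_0^1f_\ve\,\frac{{\rm d}\ve}\ve,\qquad f_\ve(r,y)=-\ve^{\nu(y)-1}g(r/\ve,y).
\]
We claim that
\begin{equation}\label{atoms}
|Z^{(k)}R^jf_\ve|_2\lesssim\ve^\beta(1+|\log\ve|)^k,\qquad |\Lambda^{2\nu_0}f_\ve|_2\lesssim\ve^{-1/2}.
\end{equation}
For the first bound, note that on $\GD$ the fields of $\mathcal V$ are smooth combinations of $r\partial_r$ and $\partial_y$, and that only $\partial_y$ produces logarithms. For the second, the map $g\mapsto\ve^{\nu(y)-\nu_0}g(r/\ve,y)$ has norm $O(\ve^{1/2-s})$ on $H^s(\R_+\times\Ct)$ for $s\in\N$, and by interpolation for all $s\ge0$. We take $s=\nu_0$ and use Proposition \ref{propdom}.

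The function $f_\flat$ satisfies \eqref{atoms} with $\ve=1$, and we treat it as one additional term of the integral. We decompose $f'$ in the same way. Let $\mathfrak m_{\ve\ve'}$ be the Fourier transform of $\chi k_{\ve\ve'}$, where $k_{\ve\ve'}(t)=(\cos(t\Lambda)f_\ve,f'_{\ve'})$.

\smallskip\noindent
{\bf Step 2.} \emph{Pointwise bounds.} Let $e_+(a)=a^\beta+a^{\beta/2}$. For $\omega\ge1$, one has $1+|\log\ve|\lesssim\omega\,(1+\log_+\frac1{\ve\omega^2})$, so that \eqref{atoms} implies
\[
\|Z^{(k)}R^jf_\ve\|_{\omega,*}\lesssim\omega^k\,\omega^{-1-2\beta}e_+(\ve\omega^2).
\]
The Laplace transform of $k_{\ve\ve'}$ is $p\,(P^{-1}f_\ve,f'_{\ve'})$. By Proposition \ref{propres}, its $n$-th derivative at $p=1+i\xi$ is bounded by the right-hand side of
\begin{equation}\label{sup}
|\mathfrak m_{\ve\ve'}^{(n)}(\xi)|\lesssim\langle\xi\rangle^{-1-4\beta-n}\,e_+(\ve\langle\xi\rangle^2)\,e_+(\ve'\langle\xi\rangle^2).
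\end{equation}
Since $k_{\ve\ve'}$ is even, $\mathfrak m_{\ve\ve'}$ is obtained from this Laplace transform by convolving in $\xi$ with the Fourier transform of $e^t\chi$ and symmetrizing. The right-hand side of \eqref{sup} is a temperate weight, uniformly in $\ve$ and $\ve'$. Hence \eqref{sup} holds.

\smallskip\noindent
{\bf Step 3.} \emph{Integral bounds.} By the spectral theorem and the rapid decay of $\widehat\chi$,
\[
\int_\R\langle\xi\rangle^{s+s'}|\mathfrak m_{\ve\ve'}(\xi)|\dd\xi\lesssim|\langle\Lambda\rangle^sf_\ve|_2\,|\langle\Lambda\rangle^{s'}f'_{\ve'}|_2\qquad(s,s'\ge0).
\]
We take $s,s'\in\{0,2\nu_0\}$ and use \eqref{atoms}. With $e_-(a)=\min(a^\beta,a^{-1/2})\le e_+(a)$, this gives
\begin{equation}\label{L1}
\int_\omega^{2\omega}|\mathfrak m_{\ve\ve'}|\lesssim\omega^{-4\beta}e_-(\ve\omega^2)\,e_-(\ve'\omega^2)\qquad(\omega\ge1).
\end{equation}

\noindent
{\bf Step 4.} \emph{Summation.} Given $n$, we interpolate between \eqref{L1} and \eqref{sup} at order $n'>n$, by the Gagliardo--Nirenberg inequality on $[\omega,2\omega]$. With $\vartheta=(n+1)/(n'+1)$ and $e=e_-^{1-\vartheta}e_+^\vartheta$, we obtain
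\[
|\mathfrak m_{\ve\ve'}^{(n)}(\omega)|\lesssim\omega^{-1-4\beta-n}\,e(\ve\omega^2)\,e(\ve'\omega^2).
\]
For $n'$ large, $e$ is bounded and $\int_0^\infty e(a)\,{\rm d}a/a<\infty$. Integrating in $\ve$ and $\ve'$ gives the symbol estimate. Finally, \eqref{window} follows by taking $f'=f$ and $\chi$ such that $\widehat\chi\ge0$ on $\R$ and $\widehat\chi\ge1$ on $[-1,1]$.
\end{proof}

This proves Theorem \ref{thmB}.i. It follows that the kernel in \eqref{Volterra} satisfies $L\in\I^{2\gamma-1}\subset C^1(\R_+)$ and $L(0)=0$.

\subsection{The motion}
\begin{lemma}\label{lemVol}
Let $\A\in L^1_{\rm loc}([0,\infty))$ and $g=\A+L*\A$.\\
{\bf i.} If $0\le s<2\gamma-1/2$, then $g\in H^s(0,T)$ if and only if $\A\in H^s(0,T)$.\\
{\bf ii.} If $-1<\sigma\le2\gamma-1$ and $g\in\I^\sigma$, then $\A\in\I^\sigma$.
\end{lemma}
\begin{proof}
One always has $L*\A\in C^1$, which proves the first point for $s<1$. Moreover, $g$ is absolutely continuous if and only if $\A$ is, and then $\A'+L*\A'=g'-L\A(0)$. By induction, this proves the first point and reduces the second to the case $-1<\sigma\le0$.

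In that case, write $a_\lambda(t)=a(\lambda t)$, so that $\A_\lambda+\lambda L_\lambda*\A_\lambda=g_\lambda$. The maps $\lambda\mapsto g_\lambda\in L^1(0,T)$ and $\lambda\mapsto L_\lambda\in L^\infty(0,T)$ are smooth, and the Volterra operator ${\rm Id}+\lambda L_\lambda*$ is invertible on $L^1(0,T)$. Hence $\lambda\mapsto\A_\lambda$ is smooth with values in $L^1(0,T)$, and $\lambda\mapsto(L*\A)_\lambda=\lambda L_\lambda*\A_\lambda$ is smooth with values in $L^\infty(0,T)$. This implies that $L*\A\in\I^0\subset\I^\sigma$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
Each component of $\mathcal F$ is of the form $-\operatorname{Re}\int e^{-it\lambda}\dd\mu(\lambda)$, where $\mu$ is the spectral measure of $\Lambda$ associated with the pair $(W^{\rm in},{\rm f}_j)$. Since $W^{\rm in}\in D(\Lambda^\sigma)$, the Cauchy--Schwarz inequality and \eqref{window} give
\[
|\mu|([n,n+1))\le a_n\langle n\rangle^{-\sigma-\gamma+1/2},\qquad (a_n)\in\ell^2(\N).
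\]
By Young's inequality, $\chi\mathcal F\in H^{\sigma+\gamma-1/2}(\R)$ for all $\chi\in C_c^\infty(\R)$. This exponent is smaller than $2\gamma-1/2$, so that $L\in H^{\sigma+\gamma-1/2}(0,T)$ as well. We conclude by applying Lemma \ref{lemVol} to \eqref{Volterra}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}]
Under the assumptions of the second point, the Laplace transform of $\mathcal F_j$ is
\[
-p\int_{\GD}\zeta^{\rm in}u-\int_\Omega\nabla\phi\cdot\nabla u,\qquad u=P^{-1}{\rm f}_j .
\]
We apply Proposition \ref{propres} with $\ell=\omega{\rm f}_j$, and with $\ell'=\omega\zeta^{\rm in}$ or $\ell'(v)=\int_\Omega\nabla\phi\cdot\nabla v$. Its assumptions hold by Proposition \ref{propF} and the Leibniz rule of Lemma \ref{lemcon}. The Laplace transform is therefore a symbol of order $-1$ on the line $\operatorname{Re}p=1$. Hence $\mathcal F\in\I^0$, and $\ddot\X\in\I^0$ by Lemma \ref{lemVol}.

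Under the assumptions of the third point, $G_0\zeta^{\rm in}$ and $G_0\psi^{\rm in}$ belong to $\mathfrak F$, and
\[
\dot{\mathcal F}_j(t)=\int_0^t(\cos(s\Lambda)G_0\zeta^{\rm in},{\rm f}_j)\dd s-(\cos(t\Lambda)G_0\psi^{\rm in},{\rm f}_j).
\]
Proposition \ref{propker} shows that $\mathcal F\in\I^{2\gamma-1}$, and Lemma \ref{lemVol} that $\ddot\X\in\I^{2\gamma-1}$.
\end{proof}

\section{Optimality of the exponents}\label{sectopt}

In this section we work under the assumptions of Theorem \ref{thmC}, and write $K=\sum_j\V^0_jK_j$ and $f=\V^0\cdot{\bf f}$. We first check that the leading singularity of $f$ is present, and then show that it is visible in the motion.

\subsection{The singularity does not vanish}
\begin{lemma}\label{lemsing}
One has $f\notin D(\Lambda^s)$ for all $s>\gamma-1$. In case {\rm (b)}, one also has $f\notin D(\Lambda)$.
\end{lemma}
\begin{proof}
By Proposition \ref{propdom}, it suffices to show that $f\notin H^{s}$ for $s>\nu_0-1/2$, and that $f\notin H^{1/2}$ in case (b).

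In case (b), we use \eqref{model} for $u=K$ and $y$ close to $y_0$. Since $\nu_0=1$, we have $w\in\mathcal A^1$. Modulo $\mathcal A^2$, the right-hand sides reduce to the boundary term $r\kappa(y)$, where $\kappa(y_0)\ne0$. Thus $\widehat w$ is the sum of
\[
\frac{\kappa(y)\sin\lambda\theta}{(1-\lambda)\,\lambda\cos(\lambda\pi/2)}
\]
and of a function whose only possible singularity in $\{0<\operatorname{Re}\lambda<2\}$ is a simple pole at $1$. The double pole gives $f-c(y)\log r\in\mathcal E^1$ with $c(y_0)\neq0$, so that $f\notin H^{1/2}$. For $d=1$, this logarithm was identified in \cite{LP}. We now turn to case (a).

\smallskip\noindent
{\bf Step 1.} \emph{The function $u=K-z$ is positive.} It is harmonic and vanishes on $\GD$. Its normal derivative is zero on $\Gamma^{\rm w}$ and equals $-{\bf n}\cdot{\bf e}_z\ge0$ on $\Gamma^{\rm b}$. Its negative part satisfies $u_-\le|K|\in L^2(\Omega)$. Testing against $\chi^2u_-$, with $\chi\in C_c^\infty(\R^d)$, gives $\|\chi\nabla u_-\|\le2\|u_-\nabla\chi\|$. Letting $\chi\to1$, we find $u_-=0$. As $u\not\equiv0$, we have $u>0$ in $\Omega$. Harnack's inequality along a chain of balls then gives $u\ge c\,r^m$ on the bisectors $\theta=\alpha(y)/2$, for some $c,m>0$ and all small $r$.

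\smallskip\noindent
{\bf Step 2.} \emph{The leading coefficient.} Given $\eta\in(0,1)$, choose a nonempty open subset $J$ of $\Ct\cap\overline{\Gamma^{\rm w}}$ on which $\nu(y)<\nu_0+\eta$ and $\nu(y)\notin\N$. The classes $\mathcal A^s$ are now understood locally uniformly in $y\in J$. For the function $u$, the terms $g_1$ and $g_2$ in \eqref{model} vanish near $J$, so that no pole at an integer is created. The iteration of \S\ref{sectMellin} gives $u\in\mathcal A^{\nu_0}$, and then
\[
u-c(y)\,r^{\nu(y)}\sin(\nu(y)\theta)\in\mathcal A^{\nu_0+1},\qquad c\in C^\infty(J).
\]
Suppose that $c\equiv0$, and that $u\in\mathcal A^s$ for some $s\ge\nu_0+1$. The only possible poles of $\widehat w$ in $\{\operatorname{Re}\lambda<s+1\}$ are of the form $(2k+1)\nu(y)$ with $k\ge1$. A nonzero residue would give $u$ a leading term proportional to $\sin((2k+1)\nu(y)\theta)$, which changes sign on $(0,\alpha(y))$. Hence there is no pole, and $u\in\mathcal A^{s+1}$. By induction $u$ vanishes to infinite order, which contradicts Step 1.

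It follows that $c\ne0$ on an open subset of $J$. There, $f+\nu(y)c(y)r^{\nu(y)-1}\in\mathcal E^{\nu_0}$, and $\nu(y)$ is not an integer. Therefore $f\notin H^{\nu_0+\eta-1/2}$, and $\eta$ is arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
{\bf Step 1.} \emph{The Sobolev exponent.} Suppose that $\X\in H^{s+2}(0,T)$ for all the data of Theorem \ref{thmA}, where we may assume that $\sigma+\gamma-1/2<s<2\gamma-1/2$. We take all the data to be zero except $\zeta^{\rm in}$. By Lemma \ref{lemVol} and the closed graph theorem, the map $\zeta^{\rm in}\mapsto F=(\cos(t\Lambda)\zeta^{\rm in},f)$ is bounded from $D(\Lambda^\sigma)$ to $H^s(0,T)$.

Choose $\zeta^{\rm in}={\bf 1}_I(\Lambda)f$ with $I=[\omega,\omega+1/T]$, so that $F(t)=\int_I\cos(t\lambda)\dd\mu_f(\lambda)$. Fix a nonzero $\chi\ge0$ in $C_c^\infty(0,T)$. For large $\omega$,
\[
\mu_f(I)\lesssim\Big|\int\chi(t)e^{-i\omega t}F(t)\dd t\Big|\lesssim\omega^{-s}\|F\|_{H^s(0,T)}\lesssim\omega^{\sigma-s}\mu_f(I)^{1/2}.
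\]
Thus $\mu_f(I)\lesssim\omega^{2\sigma-2s}$, and $f\in D(\Lambda^{s'})$ for all $s'<s-\sigma-1/2$. Since $s-\sigma-1/2>\gamma-1$, this contradicts Lemma \ref{lemsing}.

\smallskip\noindent
{\bf Step 2.} \emph{From the motion to the kernel.} For the data of the second point, $\A+L*\A=-L\V^0$, with $\A\in\I^{2\gamma-1}$ and $\A(0)=0$. Let $j=\lceil2\gamma-1\rceil$. Then $\A^{(j)}\in L^1(0,T)$ and $L\in C^{j-1}$, so that
\[
(L*\A)^{(j)}=L*\A^{(j)}+\sum_{i=1}^{j-1}L^{(j-1-i)}\A^{(i)}(0)\in C^1([0,T]).
\]
It follows that $(\mathcal M+\mathcal M_{\rm a})\X^{(3)}+\mathcal K\V^0\in C^j([0,T])$. Consequently, if $\X\in C^{s+3}([0,T])$ for some $0\le s\le j$, then
\[
k(t):=\V^0\cdot\mathcal K(t)\V^0=\int\cos(t\lambda)\dd\mu_f(\lambda)
\]
belongs to $C^s([0,T])$. Note also that $k$ is even and of class $C^n$ on $\R$ for all integers $n<2\gamma-2$, by \eqref{window}. Its derivatives of odd order less than $2\gamma-2$ therefore vanish at $0$.

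\smallskip\noindent
{\bf Step 3.} \emph{Conclusion.} Assume that $2\gamma$ is not an odd integer and that $\X\in C^{s+3}([0,T])$ for some $s>2\gamma-2$. Decreasing $s$, we may assume that $s<j$, that $s\notin\N$, and that $[2\gamma-2,s]$ contains no odd integer. By Step 2, $k$ differs from an even polynomial by $O(|t|^s)$ on $\R$. Let $\varphi\in C_c^\infty(\R\setminus\{0\})$ be even, nonnegative and equal to $1$ on $[1,2]$. All the moments of $\widehat\varphi$ vanish, so that
\[
\mu_f([\omega,2\omega])\le\int\varphi(\lambda/\omega)\dd\mu_f(\lambda)=\frac\omega{2\pi}\int\widehat\varphi(\omega t)k(t)\dd t\lesssim\omega^{-s}.
\]
Hence $f\in D(\Lambda^{s'})$ for all $s'<s/2$, which contradicts Lemma \ref{lemsing}.

In case (b), we have $\gamma=2$. If $\X\in C^5([0,T])$, then $k\in C^2([0,T])$ and $k'(0)=0$. The quantity $t^{-2}\int(1-\cos t\lambda)\dd\mu_f(\lambda)$ is then bounded as $t\to0$. Fatou's lemma gives $f\in D(\Lambda)$, which contradicts Lemma \ref{lemsing} again. \qed

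\begin{thebibliography}{99}
\bibitem{Beale} J.~T. Beale, \emph{Eigenfunction expansions for objects floating in an open sea}, Comm. Pure Appl. Math. 30 (1977), 283--313.
\bibitem{CD} M.~Costabel and M.~Dauge, \emph{General edge asymptotics of solutions of second-order elliptic boundary value problems I}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 109--155.
\bibitem{Cummins} W.~E. Cummins, \emph{The impulse response function and ship motions}, Schiffstechnik 9 (1962), 101--109.
\bibitem{Dauge} M.~Dauge, \emph{Elliptic boundary value problems on corner domains}, Lecture Notes in Math. 1341, Springer, 1988.
\bibitem{GMW} J.~Galkowski, M.~Malagutti and R.~P.~T. Wang, \emph{Scattering for the Dirichlet-to-Neumann map and the Steklov spectrum}, arXiv:2610.34588.
\bibitem{JMP} A.~Jensen, E.~Mourre and P.~Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.
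\bibitem{John} F.~John, \emph{On the motion of floating bodies. I}, Comm. Pure Appl. Math. 2 (1949), 13--57.
\bibitem{Kon} V.~A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.
\bibitem{LM} D.~Lannes and M.~Ming, \emph{Well-posedness of F.~John's floating body problem for a fixed object}, Rev. Mat. Iberoam. 42 (2026), 665--746.
\bibitem{LP} D.~Lannes and M.~O. Paulsen, \emph{The F.~John model and Cummins' equations for freely floating objects}, arXiv:2511.16826.
\bibitem{MOT} D.~Maity, V.~Ocqueteau and M.~Tucsnak, \emph{Scattering of water waves in presence of a partially immersed obstacle}, arXiv:2611.14215.
\bibitem{OT} V.~Ocqueteau and M.~Tucsnak, \emph{On an initial value problem describing the small oscillations of a floating cylinder}, preprint, 2025.
\bibitem{dP} T.~de Poyferr\'e, \emph{A priori estimates for water waves with emerging bottom}, Arch. Ration. Mech. Anal. 232 (2019), 763--812.
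\bibitem{Roberts} A.~J. Roberts, \emph{Transient free-surface flows generated by a moving vertical plate}, Quart. J. Mech. Appl. Math. 40 (1987), 129--158.
\bibitem{Wu} S.~Wu, \emph{Almost global wellposedness of the 2-D full water wave problem}, Invent. Math. 177 (2009), 45--135.
\end{thebibliography}
\end{document}
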